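\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{\textbf{Waveguides coupled by two distant windows:\\
a short variational proof of the asymptotics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Two parallel Dirichlet strips communicate through two
windows in their common wall; neither the widths of the strips nor
the lengths of the windows need be equal. Borisov and Exner
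described the bound states of this system, away from the threshold,
as the windows move apart. We derive their asymptotics by evaluating
the quadratic form on three explicit trial functions. One remainder
estimate is slightly improved, and two points in the original
statements are corrected.}
\end{quote}

\section{Introduction}

An opening in the wall between two quantum waveguides binds a
particle, however short the opening is \cite{ESTV}. Two openings far
from each other therefore resemble a double well. Each has its own
energy levels, and these are shifted or split by exponentially small
amounts. The openings, however, change the domain of the
Hamiltonian, so they cannot be treated as potentials.

Borisov and Exner solved the symmetric version of this problem in
\cite{BE1} and the general one in \cite{BE2}. The second paper adapts
a scheme of Borisov \cite{B2}. The eigenvalue problem is shown to be
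equivalent to an operator equation on the windows, meromorphic in
the spectral parameter. The poles are separated, the zeros of a
determinant are located by Rouch\'e's theorem, and a further argument
identifies their orders with the multiplicities of the eigenvalues.
For later developments of this approach see \cite{B3,BEG,BG}. We know
of no other proof for unequal windows.

The purpose of this paper is to obtain the results of \cite{BE2}
without that reduction. A translated one-window eigenfunction fails
to solve the two-window problem only because its normal derivative
jumps across the other window; this is also the starting point of
\cite{BE2}. The jump excludes the function from the operator domain,
but not from the \emph{form} domain, and as a functional on the form
domain it is exponentially small. Such functions can thus be used
directly as trial functions. If only one window has the level in
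question, we add one corrector and compute a Rayleigh quotient. If
both have it, we take the sum and the difference of the two
eigenfunctions. Even without symmetry these are exactly orthogonal,
both in $L_2$ and with respect to the form.

The general tools are classical. Projecting one-well states onto a
spectral subspace is the usual method for double wells
\cite{H,HS}; see \cite{FSW} for a recent treatment of excited levels.
Lemma~\ref{lm:proj} is a form version of the standard quasimode
estimate. It is close to Colin de Verdi\`ere's lemma on small
eigenvalues \cite{CdV}, applied to singular perturbations of domains
for instance in \cite{FLO}, and to the dual-norm residual bounds of
numerical analysis \cite{CDMSV}. The auxiliary function $U$ and the
coefficients of the asymptotics were introduced in \cite{BE2}, but no
result of that paper is used here. As in \cite{BE2}, no expansions are
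sought for eigenvalues that tend to the threshold.

The results are stated in Section~\ref{s:res} and proved in the three
sections that follow it.

\section{Setting of the problem and the results}\label{s:res}

Fix $0<d\leqslant\pi$ and $a_\pm>0$. The strips and the windows are
\begin{gather*}
\Pi^+:=\mathbb{R}\times(0,\pi),\qquad
\Pi^-:=\mathbb{R}\times(-d,0),\\
\ga_\pm:=\{x:|x_1\mp l|<a_\pm,\ x_2=0\}.
\end{gather*}
Let $H$ be the Dirichlet Laplacian in
$\Pi:=\Pi^+\cup\Pi^-\cup\ga_+\cup\ga_-$. Its form domain $V$ is the
closure of $C_0^\infty(\Pi)$ in $W_2^1$. Replacing the two windows by
the single window $\ga_a:=(-a,a)\times\{0\}$, we get an operator
$H(a)$ with form domain $V(a)$. Functions are taken real. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L_2(\Pi)$, $(\cdot,\cdot)_\ga$ for the scalar product of $L_2(\ga)$,
and $\|\cdot\|_1$ for the $W_2^1$-norm. We also put
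\begin{gather*}
q_\la(u,v):=(\nabla u,\nabla v)-\la(u,v),\\
Ju:=\partial_2u|_{x_2=+0}-\partial_2u|_{x_2=-0}.
\end{gather*}

The statements rely on the following facts about one window; see
\cite{ESTV} and \cite[Lemma 1.1, Theorem 1.1]{B1}.

\begin{proposition}\label{pr:one}
The operator $H(a)$ has essential spectrum $[1,\infty)$ and a finite,
nonzero number of eigenvalues $\la_1(a)<\la_2(a)<\dots$ below it.
They are simple, and the normalized eigenfunctions obey
$\psi_n(-x_1,x_2,a)=(-1)^{n+1}\psi_n(x,a)$.
\end{proposition}

For $\la<1$ let $\ka:=\sqrt{1-\la}$ and
\begin{align*}
&\tau:=1,\quad
\rho:=\min\big\{\sqrt{4-\la},\sqrt{\pi^2/d^2-\la}\big\}
&&\text{if } d<\pi,\\
&\tau:=2,\quad \rho:=\sqrt{4-\la}&&\text{if } d=\pi.
\end{align*}
In both cases $\rho>\ka$. If $\la<1$ is not an eigenvalue of $H(a)$,
then $H(a)-\la$ extends to an isomorphism of $V(a)$ onto its dual.
Hence there is a unique $U=U(\cdot,\la,a)\in V(a)$ with
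\begin{equation}\label{U}
q_\la(U,v)=-(\E^{\ka x_1},v)_{\ga_a},\qquad v\in V(a).
\end{equation}
This is the weak form of the problem $(\Delta+\la)U=0$ in $\Pi^\pm$,
$JU=\E^{\ka x_1}$ on $\ga_a$. Define
\begin{equation}\label{c}
c_n(a):=\frac{(\E^{\ka x_1},\psi_n)_{\ga_a}}{\pi\ka},\qquad
c(\la,a):=\frac{(\E^{\ka x_1},U)_{\ga_a}}{\pi\ka},
\end{equation}
where $\la=\la_n(a)$ in the first formula. In \cite{BE2} the number
$c_n(a)$ is denoted by $c(\la_n,a)$.

Let $\sigma_*$ be the discrete spectrum of $H(a_-)\oplus H(a_+)$.
Each of its points is simple or double. List them, with multiplicity,
as $\Lambda_1\leqslant\dots\leqslant\Lambda_N$, and put $\Lambda_k:=1$
for $k>N$. Let $\Lambda_k(l)$ be the sequence formed in the same way
for $H$.

\begin{theorem}\label{th1}
For every $l>0$ the essential spectrum of $H$ is $[1,\infty)$, and
$H$ has at most $2+2(a_++a_-)/\pi$ isolated eigenvalues, counted with
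multiplicity. For every $k$ we have $\Lambda_k(l)\to\Lambda_k$ as
$l\to\infty$. In particular, each isolated eigenvalue tends to a
point of $\sigma_*\cup\{1\}$.
\end{theorem}

Now fix $\la_*\in\sigma_*$, evaluate $\ka$ and $\rho$ at $\la_*$, and
put
\[
\ep:=\E^{-2\ka l},\qquad \eta:=\E^{-2\rho l}=o(\ep).
\]
If $\la_*$ is an eigenvalue $\la_k(a_\pm)$ of $H(a_\pm)$, we write
$\vp_\pm(x):=\psi_k(x_1\mp l,x_2,a_\pm)$.

The remainders in the eigenfunction formulae below are estimated in
$W_2^1(\Pi)$ and in $W_2^2(S)$, uniformly over open sets $S\subset\Pi$
whose distance from the endpoints of the windows is at least a fixed
positive number. Second derivatives are taken in $\Pi^+$ and $\Pi^-$
separately. This is necessary when $S$ crosses a window, because
$\partial_2\vp_\pm$ jumps on $\ga_\mp$.

\begin{theorem}\label{th2}
Let $\la_*=\la_n(a_\pm)$ be simple. Exactly one eigenvalue $\la^\pm$
of $H$ tends to $\la_*$. It is simple, and
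\begin{equation}\label{simple}
\la^\pm=\la_*+\tau^2\pi\ka\,c_n^2(a_\pm)\,c(\la_*,a_\mp)\,\ep^2
+\Odr(l\ep^4+\ep\eta).
\end{equation}
Its eigenfunction can be chosen as $\psi^\pm=\vp_\pm+\Odr(\ep)$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\la_*=\la_n(a_-)=\la_m(a_+)$ be double. Exactly two eigenvalues
$\la^-\leqslant\la^+$ of $H$, counted with multiplicity, tend to
$\la_*$, and
\begin{equation}\label{double}
\begin{gathered}
\la^\pm=\la_*\pm|\mu|\ep+\Odr(l\ep^2+\eta),\\
\mu:=(-1)^{m+1}\tau\pi\ka\,c_n(a_-)\,c_m(a_+).
\end{gathered}
\end{equation}
\end{theorem}

\begin{theorem}\label{th4}
In the situation of Theorem~\ref{th3}, and for large $l$, the
eigenfunctions can be chosen as follows.
\begin{enumerate}
\item[(i)] If $\mu\ne0$, then $\la^-<\la^+$ and
$\psi^\pm=\vp_-\mp\vp_+\sgn\mu+\Odr(\ep)$.
\item[(ii)] If $\la^-=\la^+$, then $\psi^\pm=\vp_\mp+\Odr(\ep)$.
\item[(iii)] If $\mu=0$ and $\la^-<\la^+$, then
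$\psi^\pm=b_+^\pm\vp_++b_-^\pm\vp_-+\Odr(\ep)$, where
$b^\pm=(b^\pm_+,b^\pm_-)$ is a unit vector solving
\begin{equation}\label{system}
(\la-\la_*)b+\mathrm{A}b=0
\end{equation}
at $\la=\la^\pm$. For $\mathrm{A}$ one may take either the matrix
$\mathrm{A}(l)$ defined in Section~\ref{s:proofs} or the matrix
$\mathrm{A}(\la,l)$ of \cite{BE2}, recalled in \eqref{A}.
\end{enumerate}
\end{theorem}

These are Theorems 2.1--2.4 of \cite{BE2}, with $l\ep^4$ in place of
$l^2\ep^4$ in \eqref{simple}. Apart from misprinted subscripts in
(ii) and (iii), two points of the arXiv text of \cite{BE2} had to be
corrected.

First, it is stated there that the \emph{number} of eigenvalues does
not depend on $l\geqslant\max\{a_-,a_+\}$. What is proved there, and
here, is a \emph{bound} that does not depend on $l$. The literal
statement is false; a counterexample follows the proof of
Theorem~\ref{th1}.

Second, the coefficient in \eqref{simple} is printed there as
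$\tau\pi\ka\,c_n(a_\pm)c^2(\la_*,a_\mp)$. This expression changes
sign with $\psi_n$, and the computation in \cite[Section 5]{BE2} in
fact puts the square on $c_n$. The additional factor $\tau$ matters
only for $d=\pi$. It is the jump $J\sin|x_2|=2$, which enters that
computation once at each window and is omitted at one of them.

\section{The one-window problem}

Only one estimate for a single window is needed.

\begin{lemma}\label{lm:tail}
Let $\la<1$, and let $u\in V(a)$ satisfy $(\Delta+\la)u=0$ in $\Pi^+$
and $\Pi^-$. For $\pm x_1\geqslant a+1$ the function $u$ is smooth up
to the boundary in each strip, it is $\Odr(\E^{-\ka|x_1|})$ together
with each of its derivatives, and
\begin{equation}\label{tail}
Ju=\tau\beta_\pm\E^{-\ka|x_1|}+\Odr(\E^{-\rho|x_1|}),\qquad
\beta_\pm:=\frac{(\E^{\pm\ka x_1},u)_{\ga_a}}{\pi\ka}.
\end{equation}
\end{lemma}

\begin{proof}
Consider either strip. Let $h$ be its width, $y:=|x_2|$,
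$k_j:=\pi j/h$ and $\ka_j:=(k_j^2-\la)^{1/2}$. Expand
$u=\sum_{j\geqslant1}u_j(x_1)\sin k_jy$. Testing the equation with
$g(x_1)\sin k_jy$, $g\in C_0^\infty(\mathbb{R})$, gives
$-u_j''+\ka_j^2u_j=2k_jh^{-1}u(\cdot,0)$. Since
$u_j\in L_2(\mathbb{R})$, it follows that
\begin{equation}\label{modes}
u_j(x_1)=\frac{k_j}{h\ka_j}\int_{-a}^a
\E^{-\ka_j|x_1-t|}\,u(t,0)\di t.
\end{equation}
For $\pm x_1\geqslant a+1$ this is a multiple of $\E^{-\ka_j|x_1|}$,
bounded by $C\|u\|_1\E^{-\ka_j(|x_1|-a)}$. As $\ka_j$ grows linearly
in $j$, the series can be differentiated termwise there any number of
times. In each of the $\tau$ strips of width $\pi$ its first term is
$\beta_\pm\E^{-\ka|x_1|}\sin y$. All other terms have
$\ka_j\geqslant\rho$, so their sum and its derivatives are
$\Odr(\E^{-\rho|x_1|})$. Finally, $Ju$ is the sum of
$\partial_yu|_{y=0}$ over the two strips.
\end{proof}

\section{Reduction to trial functions}

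Let $V_\pm\subset V$ be the form domain obtained when only $\ga_\pm$
is open. It is a translate of $V(a_\pm)$, and its elements vanish on
$\ga_\mp$ when the windows are disjoint. Fix a smooth function
$\theta$ equal to $0$ on $(-\infty,-1/2]$ and to $\pi/2$ on
$[1/2,\infty)$, and put
\[
\chi_-:=\cos\theta(x_1/l),\qquad \chi_+:=\sin\theta(x_1/l).
\]
For large $l$, multiplication by $\chi_\pm$ maps $V$ into $V_\pm$.
Constants denoted by $C$ do not depend on $l$.

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $0\ne g\in C_0^\infty(1,2)$ and $k\geqslant0$. The functions
$g(x_1/R)\cos kx_1\sin x_2$ on $\Pi^+$, extended by zero and
normalized, form a Weyl sequence at $1+k^2$ as $R\to\infty$. So the
essential spectrum contains $[1,\infty)$.

The set $\ga_+\cup\ga_-$ consists of one or two intervals $I$. Impose
Neumann conditions on the vertical segments through their endpoints.
Outside the rectangles $I\times(-d,\pi)$ the resulting operator is
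bounded below by $1$, since $d\leqslant\pi$. In a rectangle its
eigenvalues are
\[
(\pi k/|I|)^2+(\pi j/(\pi+d))^2,\qquad k\geqslant0,\ j\geqslant1.
\]
They lie below $1$ only if $j=1$ and $k<|I|/\pi$. By the minimax
principle \cite[Sections XIII.1, XIII.15]{RS}, the spectrum of $H$
below $1$ consists of at most $\sum_I\lceil|I|/\pi\rceil$ eigenvalues.
This proves the first sentence of the theorem. It also shows that
$\Lambda_k(l)$ are the minimax values of $H$.

The $N$ eigenfunctions of $H(a_\pm)$, translated to their windows,
belong to $V$. For two of them attached to different windows, the
scalar products in $L_2$ and $W_2^1$ tend to zero. Using the first $k$
as trial functions gives $\limsup\Lambda_k(l)\leqslant\Lambda_k$ for
$k\leqslant N$. For $k>N$ this inequality is trivial. Conversely,
$u\mapsto(\chi_-u,\chi_+u)$ maps $V$ into $V_-\oplus V_+$, preserves
the $L_2$-norm, and satisfies the IMS localization identity
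\[
\|\nabla(\chi_-u)\|^2+\|\nabla(\chi_+u)\|^2
=\|\nabla u\|^2+l^{-2}\|\theta'(x_1/l)u\|^2.
\]
Hence $\Lambda_k\leqslant\Lambda_k(l)+Cl^{-2}$, again by minimax.
\end{proof}

For the counterexample take $a_\pm=\pi/8$. If
$\pi/8\leqslant l\leqslant3\pi/8$, both windows lie in one interval
$I$ of length $\pi$. Bracketing with this $I$ shows that $H$ has at
most one isolated eigenvalue. For large $l$ it has at least
$N\geqslant2$.

From now on $l$ is large and $q:=q_{\la_*}$. Suppose that $u_\pm\in
V_\pm$ is the translate of a fixed function as in
Lemma~\ref{lm:tail}, with $\la=\la_*$, and that
$q(u_\pm,v)=-(f,v)_{\ga_\pm}$ for $v\in V_\pm$. Then
\begin{equation}\label{green}
q(u_\pm,v)=-(f,v)_{\ga_\pm}-(Ju_\pm,v)_{\ga_\mp}
\qquad\text{for all } v\in V.
\end{equation}
To see this, write $v=\chi_\pm^2v+\chi_\mp^2v$. The first term lies in
$V_\pm$. On the support of the second, $u_\pm$ is smooth in each
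strip, and we integrate by parts.

By Lemma~\ref{lm:tail} and the trace inequality, the $L_2$-norm of
$u_\pm$ over the cross-section at $x_1$ is at most
$C\E^{-\ka|x_1\mp l|}$. Two such functions therefore satisfy
\begin{equation}\label{overlap}
|(u_-,u_+)|\leqslant C\int_{\mathbb{R}}
\E^{-\ka|x_1+l|-\ka|x_1-l|}\di x_1=\Odr(l\ep).
\end{equation}

We measure the quality of a trial function $w\in V$ by
\[
r(w):=\sup\{|q(w,v)|:\ v\in V,\ \|v\|_1=1\}.
\]
Since $\|v(\cdot,0)\|_{L_2(\mathbb{R})}\leqslant\sqrt\pi\,\|v\|_1$,
formula \eqref{green} with $f=0$ and Lemma~\ref{lm:tail} give
\begin{equation}\label{rphi}
q(\vp_\pm,\vp_\pm)=0,\qquad r(\vp_\pm)=\Odr(\ep).
\end{equation}

Fix $\delta>0$ smaller than the distance from $\la_*$ to the rest of
$\sigma_*\cup\{1\}$. Let $P$ be the spectral projection of $H$ for
$[\la_*-\delta,\la_*+\delta]$. By Theorem~\ref{th1}, its rank is one if
$\la_*$ is simple and two if $\la_*$ is double, and the corresponding
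eigenvalues tend to $\la_*$. This already proves the assertions about
the number of eigenvalues in Theorems~\ref{th2} and~\ref{th3}.

\begin{lemma}\label{lm:proj}
For $w,w'\in V$ we have $\|w-Pw\|_1\leqslant Cr(w)$ and
\[
|(Pw,Pw')-(w,w')|+|q(Pw,Pw')-q(w,w')|\leqslant Cr(w)r(w').
\]
\end{lemma}

\begin{proof}
Put $z:=w-Pw$ and $v:=\sgn(H-\la_*)z$. Then $Pv=0$ and
$\|v\|_1=\|z\|_1$. We have $1+t\leqslant C|t-\la_*|$ whenever
$t\geqslant0$ and $|t-\la_*|\geqslant\delta$, so the spectral theorem
yields
\[
\|z\|_1^2\leqslant Cq(z,v)=Cq(w,v)\leqslant Cr(w)\|z\|_1.
\]
This is the first estimate. The two differences in the second equal
$-(z,z')$ and $-q(z,z')$, where $z':=w'-Pw'$.
\end{proof}

The next lemma allows us to estimate eigenfunctions in $W_2^1$ only.
When $\la_*$ is simple, one of the functions $\vp_\pm$ in it is absent.

\begin{lemma}\label{lm:reg}
Let $H\psi=\la\psi$ with $\la=\la_*+\Odr(\ep)$, and let $b_\pm=\Odr(1)$.
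If $\psi-b_+\vp_+-b_-\vp_-$ is $\Odr(\ep)$ in $W_2^1(\Pi)$, then it is
also $\Odr(\ep)$ in $W_2^2(S)$, in the sense of Section~\ref{s:res}.
\end{lemma}

\begin{proof}
Let $\zeta_\pm(x_1)$ be translates of fixed smooth functions, equal to
$0$ near $\overline{\ga}_\mp$ and to $1$ at distance greater than one
from $\ga_\mp$. By Lemma~\ref{lm:tail}, $(1-\zeta_\pm)\vp_\pm$ is
$\Odr(\ep)$ in $W_2^2$ of each strip. It thus suffices to estimate
$R:=\psi-b_+\zeta_+\vp_+-b_-\zeta_-\vp_-$. This function belongs to $V$
and is smooth in $\Pi$. Moreover, $\|R\|_1=\Odr(\ep)$, and in $L_2(\Pi)$
\[
(\Delta+\la_*)R=(\la_*-\la)\psi
-\sum_\pm b_\pm(2\zeta_\pm'\partial_1\vp_\pm+\zeta_\pm''\vp_\pm)
=\Odr(\ep).
\]
The usual local estimates in the interior and at a flat Dirichlet
boundary \cite[Section 6.3]{Ev} give
$\|R\|_{W_2^2(S)}\leqslant C(\|\Delta R\|+\|R\|_1)$. Here $C$ depends
only on $d$ and on the distance from $S$ to the endpoints of the
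windows.
\end{proof}

\section{Proofs of Theorems~\ref{th2}--\ref{th4}}\label{s:proofs}

Reflecting in $x_1$ if necessary, we may assume that
$\la_*=\la_n(a_-)$. By \eqref{tail},
\begin{equation}\label{jump}
J\vp_-=\alpha g+\Odr(\eta)\quad\text{on }\ga_+,\qquad
\alpha:=\tau c_n(a_-)\ep,\quad g:=\E^{\ka(l-x_1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th2}]
We cancel the leading part of this jump. Put
\[
W(x):=U(l-x_1,x_2,\la_*,a_+)\in V_+,\qquad w:=\vp_--\alpha W.
\]
By \eqref{U} and \eqref{green}, for all $v\in V$,
\begin{equation}\label{two}
q(\vp_-,v)=-(J\vp_-,v)_{\ga_+},\qquad
q(W,v)=-(g,v)_{\ga_+}-(JW,v)_{\ga_-}.
\end{equation}
Since $JW=\Odr(\ep)$ on $\ga_-$, formulae \eqref{jump} and \eqref{two}
give $r(w)=\Odr(\eta+\ep^2)$. Now take $v=W$ in \eqref{two}. As $W=0$
on $\ga_-$ and $q(\vp_-,\vp_-)=0$, we obtain
\[
q(w,w)=2\alpha(J\vp_-,W)_{\ga_+}-\alpha^2(g,W)_{\ga_+}
=\alpha^2(g,W)_{\ga_+}+\Odr(\ep\eta).
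\]
Here $(g,W)_{\ga_+}=\pi\ka\,c(\la_*,a_+)$ by \eqref{c}. Also
$\|w\|^2=1+\Odr(l\ep^2)$ by \eqref{overlap}.

Lemma~\ref{lm:proj} shows that $\psi^-:=Pw=\vp_-+\Odr(\ep)$ in
$W_2^1$. Since $P$ has rank one, $\psi^-$ is an eigenfunction. By the
same lemma,
\[
\la^--\la_*=\frac{q(Pw,Pw)}{\|Pw\|^2}
=\frac{\alpha^2\pi\ka\,c(\la_*,a_+)+\Odr(\ep\eta+\ep^4)}
{1+\Odr(l\ep^2)},
\]
which is \eqref{simple}. Lemma~\ref{lm:reg} supplies the
$W_2^2$-estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
From \eqref{green}, \eqref{jump}, \eqref{c} and the parity of $\psi_m$
we get
\[
q(\vp_-,\vp_+)=-\alpha(g,\vp_+)_{\ga_+}+\Odr(\eta)=-\mu\ep+\Odr(\eta).
\]
Let $s:=\sgn\mu$, with $s:=1$ if $\mu=0$, and put
$w_\pm:=\vp_-\mp s\vp_+$. Using $\|\vp_\pm\|=1$, \eqref{overlap} and
\eqref{rphi}, we find
\begin{gather*}
(w_+,w_-)=q(w_+,w_-)=0,\qquad r(w_\pm)=\Odr(\ep),\\
\|w_\pm\|^2=2+\Odr(l\ep),\qquad
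q(w_\pm,w_\pm)=\pm2|\mu|\ep+\Odr(\eta).
\end{gather*}
By Lemma~\ref{lm:proj}, replacing $w_\pm$ by $Pw_\pm$ changes these
scalar products and values of $q$ by $\Odr(\ep^2)$. Hence $Pw_+,Pw_-$
is a basis of $\Ran P$. If $\mathrm{G}$ and $\mathrm{Q}$ are the
matrices of the scalar product and of $q$ in this basis, the operator
$H-\la_*$ has the matrix
\begin{equation}\label{M}
\mathrm{G}^{-1}\mathrm{Q}=
\begin{pmatrix}\xi_+&0\\0&\xi_-\end{pmatrix}+\Odr(\ep^2),
\end{equation}
where
\[
\xi_\pm:=\frac{q(w_\pm,w_\pm)}{\|w_\pm\|^2}
=\pm|\mu|\ep+\Odr(l\ep^2+\eta).
\]
By Gershgorin's theorem, its eigenvalues lie in two discs of radius
$\Odr(\ep^2)$ centred at $\xi_\pm$. If $\mu\ne0$, the discs are disjoint
and each contains one eigenvalue. Formula \eqref{double} follows
whether or not $\mu$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
By Lemma~\ref{lm:reg} it is enough to work in $W_2^1$. In that norm
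$P\vp_\pm=\vp_\pm+\Odr(\ep)$, by \eqref{rphi} and Lemma~\ref{lm:proj}.

(i) The eigenvalues are distinct by \eqref{double}. Write
$\psi^+=t_+Pw_++t_-Pw_-$. The second row of the eigenvalue equation for
\eqref{M} reads $(2|\mu|\ep+o(\ep))t_-=\Odr(\ep^2)t_+$. We may
therefore take $t_+=1$, and then $t_-=\Odr(\ep)$ and
$\psi^+=w_++\Odr(\ep)$. The first row gives $\psi^-=w_-+\Odr(\ep)$ in
the same way.

(ii) The eigenspace is all of $\Ran P$, so we take
$\psi^\pm:=P\vp_\mp$.

(iii) Let $\mathrm{A}(l)$ be the matrix of $\la_*-H$ on $\Ran P$ in the
basis $P\vp_+,P\vp_-$. For a unit vector $b$, the system \eqref{system}
with this matrix says precisely that
$b_+P\vp_++b_-P\vp_-=b_+\vp_++b_-\vp_-+\Odr(\ep)$ is an eigenfunction
with eigenvalue $\la$.

It remains to check that the matrix of \cite[Section 4]{BE2} can be
used in (iii) as well; nothing else depends on this. We first recall
its definition. For $|\la-\la_*|\leqslant\delta$ and
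$f_\pm\in L_2(\ga_\pm)$, let $z_\pm\in V_\pm$ be the solution,
orthogonal to $\vp_\pm$, of
\[
q_\la(z_\pm,v)=-(f_\pm,v)_{\ga_\pm}
+(f_\pm,\vp_\pm)_{\ga_\pm}(\vp_\pm,v),\qquad v\in V_\pm.
\]
It is given by the reduced resolvent of $H(a_\pm)$, so it is
holomorphic in $\la$ and $\|z_\pm\|_1\leqslant C\|f_\pm\|_{\ga_\pm}$.
Given $b\in\mathbb{R}^2$, put $u_\pm:=b_\pm\vp_\pm+z_\pm$. The
functions $f_\pm$ and the matrix are then defined by
\begin{equation}\label{A}
f_\pm=-Ju_\mp\quad\text{on }\ga_\pm,\qquad
(\mathrm{A}(\la,l)b)_\pm:=-(f_\pm,\vp_\pm)_{\ga_\pm}.
\end{equation}

To solve for $f_\pm$, note that on the circle $|\la-\la_*|=\delta$ the
function $z_\pm+(\la-\la_*)^{-1}(f_\pm,\vp_\pm)_{\ga_\pm}\vp_\pm$ is
annihilated by $\Delta+\la$ in both strips. Formula \eqref{modes},
which is valid for these complex $\la$ too, gives
$\|Jz_\pm\|_{\ga_\mp}=o(1)\|f_\pm\|_{\ga_\pm}$ uniformly on the circle.
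By the maximum principle the same holds inside. A Neumann series now
determines $f_\pm$, and $\|f_\pm\|_{\ga_\pm}=\Odr(\ep|b|)$. Hence
\[
u:=u_++u_-=b_+\vp_++b_-\vp_-+\Odr(\ep|b|).
\]
Integrate by parts as in \eqref{green}. The terms $(f_\pm,v)_{\ga_\pm}$
cancel against the jumps by \eqref{A}, and with
$y:=(\la-\la_*)b+\mathrm{A}(\la,l)b$ we are left with
\[
q_\la(u,v)=-y_+(\vp_+,v)-y_-(\vp_-,v),\qquad v\in V.
\]
Let $\la$ be $\la^+$ or $\la^-$, and let $v$ be its eigenfunction. The
left-hand side vanishes, while $v\in\Ran P$ is not orthogonal to both
$\vp_+$ and $\vp_-$. So the linear map $b\mapsto y$ is not onto, and
\eqref{system} has a unit solution. For any such solution
$q_\la(u,\cdot)=0$ on $V$, and $u$ is the required eigenfunction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} D.~Borisov, Discrete spectrum of an asymmetric pair of
waveguides coupled through a window, \emph{Sb. Math.} \textbf{197}
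(2006), 475--504; arXiv:math-ph/0512066.

\bibitem{B2} D.~Borisov, Asymptotic behaviour of the spectrum of a
waveguide with distant perturbations, \emph{Math. Phys. Anal. Geom.}
\textbf{10} (2007), 155--196.

\bibitem{B3} D.~Borisov, Distant perturbations of the Laplacian in a
multi-dimensional space, \emph{Ann. Henri Poincar\'e} \textbf{8}
(2007), 1371--1399.

\bibitem{BE1} D.~Borisov, P.~Exner, Exponential splitting of bound
states in a waveguide with a pair of distant windows, \emph{J. Phys.
A} \textbf{37} (2004), 3411--3428.

\bibitem{BE2} D.~Borisov, P.~Exner, Distant perturbation asymptotics
in window-coupled waveguides. I. The non-threshold case, \emph{J.
Math. Phys.} \textbf{47} (2006), 113502; arXiv:math-ph/0606022.

\bibitem{BEG} D.~Borisov, P.~Exner, A.~Golovina, Tunneling resonances
in systems without a classical trapping, \emph{J. Math. Phys.}
\textbf{54} (2013), 012102.

\bibitem{BG} D.~Borisov, A.~Golovina, On finitely many resonances
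emerging under distant perturbations in multi-dimensional cylinders,
\emph{J. Math. Anal. Appl.} \textbf{496} (2021), 124809.

\bibitem{CDMSV} E.~Canc\`es, G.~Dusson, Y.~Maday, B.~Stamm,
M.~Vohral\'{\i}k, Guaranteed a posteriori bounds for eigenvalues and
eigenvectors: multiplicities and clusters, arXiv:2008.04140.

\bibitem{CdV} Y.~Colin de Verdi\`ere, Sur la multiplicit\'e de la
premi\`ere valeur propre non nulle du laplacien, \emph{Comment. Math.
Helv.} \textbf{61} (1986), 254--270.

\bibitem{Ev} L.~C.~Evans, \emph{Partial Differential Equations}, 2nd
ed., Amer. Math. Soc., Providence, 2010.

\bibitem{ESTV} P.~Exner, P.~\v{S}eba, M.~Tater, D.~Van\v{e}k, Bound
states and scattering in quantum waveguides coupled laterally through
a boundary window, \emph{J. Math. Phys.} \textbf{37} (1996),
4867--4887.

\bibitem{FSW} C.~L.~Fefferman, J.~Shapiro, M.~I.~Weinstein, Lower
bounds on quantum tunneling for excited states, arXiv:2506.12650.

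\bibitem{FLO} V.~Felli, L.~Liverani, R.~Ognibene, On the splitting of
Neumann eigenvalues in perforated domains, arXiv:2601.13129.

\bibitem{H} E.~M.~Harrell, Double wells, \emph{Commun. Math. Phys.}
\textbf{75} (1980), 239--261.

\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, Multiple wells in the
semi-classical limit I, \emph{Comm. Partial Differential Equations}
\textbf{9} (1984), 337--408.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\end{thebibliography}

\end{document}
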